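# A complete criterion for periodic homology equivalences of H-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan, Heuts and Shi characterized the $T(n)$-equivalences between infinite loop spaces of $L_{n-1}^f$-acyclic spectra. We extend their theorem to a necessary and sufficient criterion for $L_n^f$-equivalences between arbitrary $p$-local H-spaces. The criterion contains one correction term, a subgroup of $\pi_{n+1}$, which we determine for infinite loop spaces. This gives the homotopy groups of $L_n^f\Omega^\infty E$ for every $p$-local spectrum $E$. We also show that the correction term cannot be dropped for $k$-fold loop spaces, for any finite $k$. This answers Question 1 of Barkan–Heuts–Shi negatively at every prime and every positive height.

## 1. Introduction

Fix a prime $p$ and $n\ge1$, and put $T(0)=H\mathbb Q$. We write $L_n^f$ for localization of spaces or spectra at $T(0)\oplus\dots\oplus T(n)$, and $L_n$ for localization at Johnson–Wilson theory $E(n)$. A *$v_{\le n}$-equivalence* is a map that is a $v_i$-periodic equivalence for $0\le i\le n$, where $v_0$-periodic homotopy means rational homotopy.

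H-spaces are connected and $p$-local. Maps between them are pointed but **need not be H-maps**. The base component of $\Omega^\infty E$ is $\Omega_0^\infty E$. Following [BHS], a map $X\to Y$ is a *parametric $T(i)$-equivalence* if it induces an equivalence on local systems of $T(i)$-local spectra.

### Previous results

Building on work of Bousfield [B97, B01] and Kuhn [Ku], Barkan, Heuts and Shi proved the following, together with its parametric version.

**Theorem** ([BHS, Theorem 1.6]). *Let $E,E'$ be $p$-local spectra with $L_{n-1}^fE=0=L_{n-1}^fE'$. A pointed map $f:\Omega^\infty E\to\Omega^\infty E'$ is a $T(n)$-equivalence if and only if $\tau_{\le n}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence at every basepoint.*

Under the same hypothesis they compute $L_n^f\Omega^\infty E$ [BHS, Corollary 1.8]. Bousfield had computed $E(n)$-localizations of infinite loop spaces under additional conditions [B01, §8].

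For general spaces and H-spaces, [BHS, Theorems 1.2, 1.3, 1.13, 1.14] give necessary conditions and sufficient conditions that differ in one homotopy group. An example of Bousfield [B01, Lemma 8.8] shows that the gap is real. Question 1 of [BHS] asks whether it disappears for all spaces whose $v_i$-periodic homotopy vanishes for $i<n$.

### New results

For a pointed space $G$ and a subgroup $B\subseteq\pi_{n+1}G$, set
$$G_B=\tau_{>n}G\times_{K(\pi_{n+1}G,\,n+1)}K(B,n+1).$$
Thus $G_0=\tau_{>n+1}G$. For $B\subseteq B'$ there is a fibre sequence $K(B'/B,n)\to G_B\to G_{B'}$, which consists of loop maps if $G$ is a loop space. We use the same notation for spectra. Call a map *$K(n)$-trivial* if it is zero on reduced $K(n)$-homology.

**Definition.** Let $N(G)$ be the set of $p$-power torsion elements $x\in\pi_{n+1}G$ for which $K(\langle x\rangle,n)\to G_0$ is $K(n)$-trivial. For a spectrum $E$, put $N(E)=N(\Omega^\infty E)$.

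For H-spaces this is a subgroup (Proposition 3.2).

**Theorem A.** *A map $f:G\to G'$ of H-spaces is an $L_n^f$-equivalence if and only if*

* *(a) $f$ is a $v_{\le n}$-equivalence,*
* *(b) $\tau_{\le n}f$ is an equivalence, and*
* *(c) $\pi_{n+1}G'=f_*\pi_{n+1}G+N(G')$.*

*If $f$ is a $v_{\le n-1}$-equivalence, the same conditions are necessary and sufficient for $f$ to be a $T(n)$-equivalence.*

**Corollary A′.** *Let $f:X\to Y$ be a map of spaces whose homotopy groups are $p$-local in degrees $\ge2$. It is a parametric $T(i)$-equivalence for all $i\le n$ if and only if $\tau_{\le n+1}f$ is an equivalence and, at every basepoint, $f$ is a $v_{\le n}$-equivalence with*
$$\pi_{n+2}Y=f_*\pi_{n+2}X+N(\Omega Y).$$

For infinite loop spaces, the correction term can be computed stably. Write $tE$ for the fibre of $E\to E\otimes\mathbb Q$.

**Theorem B.** *Let $E$ be a $p$-local spectrum.*

1. *There are inclusions*
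$$\ker(\pi_{n+1}E\to\pi_{n+1}L_{n-1}E)\ \subseteq\ N(E)\ \subseteq\ \ker(\pi_{n+1}E\to MU_{n+1}L_{n-1}E).$$
*Both are equalities if $n=1$ or if $E$ is an $MU$-module.*
2. *$N(E)$ is the image of $N(tE)$.*
3. *If $n\ge2$ and $L_{n-2}E=0$, then $N(E)=\ker(\pi_{n+1}E\to E(n-1)_{n+1}E)$.*

For $n\le2$ this computes $N(E)$ for every $E$. At all heights, part (2) and Proposition 5.2 give an exact formula in terms of units of Lubin–Tate spectra.

**Corollary B′.** *Let $E,E'$ be $p$-local spectra and let $f:\Omega_0^\infty E\to\Omega_0^\infty E'$ be a pointed map.*

1. *Suppose that $f$ is a $v_{\le n-1}$-equivalence and that the single homomorphism $\pi_{n+1}E'\to\pi_{n+1}L_{n-1}E'$ is zero. Then $f$ is a $T(n)$-equivalence if and only if $\tau_{\le n}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence.*
2. *Suppose that $E,E'$ are $MU$-modules with torsion homotopy groups. Then $f$ is a $T(n)$-equivalence if and only if (a) and (b) hold and $\pi_{n+1}E$ and $\pi_{n+1}E'$ have the same image in $\pi_{n+1}L_{n-1}E'$.*

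Part (1), applied componentwise to $f$ and $\Omega f$, contains [BHS, Theorem 1.6].

**Theorem C.** *For every $p$-local spectrum $E$ and every $j\ge1$,*
$$\pi_jL_n^f\Omega^\infty E\cong\begin{cases}\pi_jE&j\le n,\\ \operatorname{im}(\pi_{n+1}E)+N(L_n^fE)\ \subseteq\ \pi_{n+1}L_n^fE&j=n+1,\\ \pi_jL_n^fE&j\ge n+2.\end{cases}$$
*The isomorphisms are induced by $\Omega^\infty E\to L_n^f\Omega^\infty E\to\Omega^\infty L_n^fE$.*

**Theorem D.** *For all $p$, $n\ge1$ and $k\ge0$ there is a $k$-fold loop map $f:X\to Y$ of simply connected spaces with $p$-power torsion homotopy groups such that:*

* *the $v_i$-periodic homotopy groups of $X$ and $Y$ vanish for $i<n$;*
* *$f$ is a $v_n$-periodic equivalence and $\tau_{\le n+1}f$ is an equivalence;*
* *$\Omega f$ is not a $K(n)$-equivalence, so $f$ is not a parametric $T(n)$-equivalence.*

We do not settle Question 2 of [BHS], which asks whether a $T(n)$-equivalence of spaces is a $T(i)$-equivalence for $0<i<n$. This is why the single-height form of Theorem A keeps a hypothesis on $f$ at the intermediate heights.

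## 2. Quoted results

Write $\mathbb 1$ for the $T(n)$-local sphere and $\mathbb 1[Z]=L_{T(n)}\Sigma^\infty_+Z$. For an algebraically closed field $\kappa$ of characteristic $p$, let $R_\kappa$ be the Lubin–Tate $\mathbb E_\infty$-ring of height $n$. From now on, "torsion" means $p$-power torsion, and finite groups are abelian $p$-groups.

**(F1)** A $v_{\le n}$-equivalence with $n$-connected fibres is an $L_n^f$-equivalence [BHS, Theorem 1.14]. We also use this with $n-1$ in place of $n$.

**(F2)** A $T(i)$-equivalence of H-spaces is a $v_i$-periodic equivalence ([B97]; [BHS, Propositions 2.15 and 4.4]). For $i=0$, this and its converse are classical.

**(F3)** An $(n+1)$-truncated H-space with torsion-free $\pi_{n+1}$ is $T(0)\oplus T(n)$-local. This is Bousfield's result [BHS, Proposition 2.9(2)] combined with the arithmetic square; see also [B01, §7].

**(F4)** For finite $C$ there is an idempotent $\epsilon_C\in\pi_0\mathbb 1[K(C,n)]$ such that the augmentation identifies $\mathbb 1[K(C,n)][(1-\epsilon_C)^{-1}]$ with $\mathbb 1$. This is due to Carmeli–Schlank–Yanovski; see [BHS, Proposition 5.6].

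**(F5)** A $K(n)$-acyclic ring spectrum is $T(n)$-acyclic. This follows from the nilpotence theorem [LMMT, Lemma 2.3].

**(F6)** For $R=R_{\overline{\mathbb F}_p}$ and finite $D$ with Pontryagin dual $D^*$, there is a natural equivalence of commutative $R$-algebras $L_{K(n)}(R\otimes K(D,n)_+)\simeq R^{D^*}$ [HL, Corollary 5.3.26].

**(F7)** For finite $D$ and $1\le j\le n$, the colimit functor on local systems of $T(n)$-local spectra over $K(D,j)$ is conservative. Indeed, the limit functor is conservative by affineness [BCSY, Theorem B(1)], and the two functors agree by ambidexterity [CSY].

**(F8)** Every nonzero $T(n)$-local $\mathbb E_\infty$-ring admits an $\mathbb E_\infty$-map to some $R_\kappa$ [BSY, Theorem D].

We also use the standard fact that $L_i^f=L_i$ and $L_{T(i)}=L_{K(i)}$ on $MU$-modules. The idea of using (F4) for this problem comes from [BHS], where it is credited to Hahn.

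## 3. The subgroup $N$

**Lemma 3.1.** *Let $C$ be a torsion group, $i:K(C,n)\to G$ a loop map, and $q:G\to G/K(C,n)$ the map to the homotopy orbits. Then $K(n)_*q$ is surjective, and the following are equivalent:*

1. *$q$ is a $T(n)$-equivalence;*
2. *$q$ is a $K(n)$-equivalence;*
3. *$i$ is $K(n)$-trivial.*

*For finite $C$, they are also equivalent to $i_*\epsilon_C=0$ in $\pi_0\mathbb 1[G]$.*

*Proof.* First let $C$ be finite and put $\epsilon=i_*\epsilon_C$. By (F4), $q$ induces the projection onto the summand
$$\mathbb 1[G/K(C,n)]=\mathbb 1[G]\otimes_{\mathbb 1[K(C,n)]}\mathbb 1=\mathbb 1[G](1-\epsilon).\tag{3.1}$$
So $K(n)_*q$ is surjective, and (1) is equivalent to $\epsilon=0$. Clearly (1) implies (2), and (2) implies (3) because $qi$ is null.

Assume (3). The augmentation kills $\epsilon_C$, so $\epsilon$ has zero image in $K(n)_0G$. The ring spectrum $\epsilon\mathbb 1[G]\epsilon$ is a retract of $\mathbb 1[G]$ with unit $\epsilon$. It is therefore $K(n)$-acyclic and $T(n)$-local, hence zero by (F5). Thus $\epsilon=0$.

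For general $C$, the map $q$ is the filtered colimit of the corresponding maps for the finite subgroups of $C$. This gives surjectivity and (3)⇒(1). The other implications are unchanged. ∎

In particular, a surjection $C\to C'$ of torsion groups induces a surjection $K(n)_*K(C,n)\to K(n)_*K(C',n)$. It follows that $f_*N(G)\subseteq N(G')$ for every pointed map $f:G\to G'$.

**Proposition 3.2.** *Let $G$ be an H-space and let $B\subseteq B'\subseteq\pi_{n+1}G$.*

1. *$N(G)$ is a subgroup.*
2. *If $B'\subseteq B+N(G)$, then $G_B\to G_{B'}$ is a $T(n)$-equivalence.*
3. *If $G$ is a loop space, $B'$ is torsion, and $K(B'/B,n)\to G_B$ is $K(n)$-trivial, then $B'\subseteq B+N(G)$.*

*Proof.* Suppose first that $G$ is a loop space. Let $\mathsf K$ be the residue field of $R_{\overline{\mathbb F}_p}$, with an associative algebra structure. Its homology theory is an extension of scalars of $K(n)_*$ and has a Künneth isomorphism.

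For a finite subgroup $D\subseteq\pi_{n+1}G$, (F6) gives a map of algebras and of coalgebras
$$\phi:\ \overline{\mathbb F}_p^{\,D^*}=\mathsf K_0K(D,n)\longrightarrow\mathsf K_0(G_0).$$
By naturality of (F6), the coproduct on the source is dual to addition in $D^*$. Since $\ker\phi$ is an ideal, it consists of the functions vanishing on some subset $S\subseteq D^*$. Since it is a coideal, $S$ contains $0$ and is closed under addition. So $S$ is a subgroup.

For $C\subseteq D$, the image of $\mathsf K_0K(C,n)$ in $\overline{\mathbb F}_p^{\,D^*}$ consists of the functions constant on cosets of $C^\perp$. The element $1-\epsilon_C$ is the indicator function of $C^\perp$. Hence $K(C,n)\to G_0$ is $K(n)$-trivial exactly when $S\subseteq C^\perp$, and therefore
$$N(G)\cap D=S^\perp.$$
Letting $D$ vary proves (1). It also shows that $K(N(G),n)\to G_0$ is $K(n)$-trivial.

For (2), the group $N(G)\cap B'$ surjects onto $B'/B$. Hence $K(B'/B,n)\to G_B$ is $K(n)$-trivial, and Lemma 3.1 applies.

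For (3), let $C\subseteq B'$ be finite. The composite $K(C,n)\to G_0\to G_B$ factors through $K(B'/B,n)$, so $\epsilon_C$ dies in $\mathsf K_0(G_B)$. It therefore dies in $\mathsf K_0(G_{C'})$ for some finite $C'\subseteq B$. Take $D=C+C'$. By (3.1), $\phi(\epsilon_C(1-\epsilon_{C'}))=0$, which says that $S\cap C'^\perp\subseteq C^\perp$. Taking annihilators gives
$$C\subseteq S^\perp+C'\subseteq N(G)+B.$$

Finally, for any H-space $G$, the James map $s:G\to\Omega\Sigma G$ has a retraction. By naturality, $N(G)=s_*^{-1}N(\Omega\Sigma G)$, which proves (1). The map in (2) is a retract of the corresponding map for $s_*B\subseteq s_*B'$, which proves (2). ∎

The next lemma lets us discard the lower Postnikov stages, with no finiteness assumption.

**Lemma 3.3.** *Let $G$ be a connected $p$-local loop space and $T$ the torsion subgroup of $\pi_{n+1}G$. Let $i:K(C,n)\to G_T$ be a loop map with $C$ torsion. If the composite $K(C,n)\to G$ is $K(n)$-trivial, then so is $i$.*

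*Proof.* We may assume that $C$ is finite, so that $K(n)_*K(C,n)$ has finite rank. The map $G_T\to G$ is a finite composite of maps $F\to F'$ that lie in fibre sequences of connected loop spaces
$$F\to F'\to K(D,j).$$
Here either $D$ is torsion and $1\le j\le n$, or $D$ is $p$-local and torsion-free and $1\le j\le n+1$. It suffices to show that a loop map $K(C,n)\to F$ is $K(n)$-trivial whenever its composite to $F'$ is.

*Case 1: $D$ is torsion.* The space $F'$ is the filtered colimit of its pullbacks to $K(D',j)$ for finite $D'\subseteq D$. Triviality holds at some stage, so we may assume that $D$ is finite. By Lemma 3.1, $F'\to F'/K(C,n)$ is a $T(n)$-equivalence. It is a map over $K(D,j)=F'/F$, and on fibres it is $F\to F/K(C,n)$. By (F7), the latter is a $T(n)$-equivalence. Now apply Lemma 3.1 again.

*Case 2: $D$ is torsion-free and $j\ge2$.* Pull back along the loop map $K((D\otimes\mathbb Q)/D,j-1)\to K(D,j)$. Its fibre $K(D\otimes\mathbb Q,j-1)$ is $K(n)$-acyclic, so this changes neither $F$ nor $K(n)_*F'$. Case 1 applies.

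*Case 3: $D$ is torsion-free and $j=1$.* The colimit argument reduces us to $D=\mathbb Z^r$. Lift a basis to loops in $F'$ and multiply them to obtain $(S^1)^r\to F'$. Multiplication $F\times(S^1)^r\to F'$ is then an equivalence. So $F\to F'$ is injective on $K(n)$-homology. ∎

## 4. Proof of Theorem A

Put $\bar\pi G=\pi_{n+1}G/N(G)$. Let $PG$ be obtained from $\tau_{\le n+1}G$ by killing the torsion in $\pi_{n+1}$.

**Step 1. If $f$ is a $T(0)\oplus T(n)$-equivalence, then $Pf$ is an equivalence.**

The map $G\to PG$ is universal among maps to $(n+1)$-truncated spaces with torsion-free $\pi_{n+1}$. The H-spaces $PG$ and $PG'$ are local by (F3). So $Pf$ induces equivalences on mapping spaces into both $PG$ and $PG'$, and is an equivalence.

**Step 2. If (a) holds, then $\bar\pi f$ is injective.**

By (F1), $G_0\to G'_0$ is a $K(n)$-equivalence. Suppose $f_*x\in N(G')$. Then $x$ is torsion, because $f$ is a rational equivalence. The composite $K(\langle x\rangle,n)\to G_0\to G'_0$ factors through $K(\langle f_*x\rangle,n)$, so it is $K(n)$-trivial. Hence $x\in N(G)$.

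**Step 3. Conditions (a)–(c) are sufficient.**

Let $B=f_*\pi_{n+1}G$, and factor $\tau_{>n}f$ as
$$\tau_{>n}G\to G'_B\to\tau_{>n}G'.$$
The first map is a $T(n)$-equivalence by (F1), and the second by Proposition 3.2(2). By (b), $f$ is thus a fibrewise $T(n)$-equivalence over $\tau_{\le n}G'$, hence a $T(n)$-equivalence. It is an $L_{n-1}^f$-equivalence by (F1) at height $n-1$.

**Step 4. The conditions are necessary for loop maps.**

For any $L_n^f$-equivalence of H-spaces, (F2) gives (a) and Step 1 gives (b). Assume now that $f$ is a loop map. Put $A=\pi_{n+1}G'$ and $B=f_*\pi_{n+1}G$, and let $T\subseteq A$ be the torsion subgroup. Step 1 gives $A=B+T$, so
$$Q:=A/B=T/(B\cap T).$$

The Moore–Postnikov factorization of the delooping of $f$ gives loop maps $G\to G''\to G'$. The first has $n$-connected fibre. The second has fibre $K(Q,n)$ and identifies $\pi_{n+1}G''$ with $B$. By (F1) the first is a $T(n)$-equivalence, hence so is the second. Thus $K(Q,n)\to G''$ is $K(n)$-trivial.

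We have $PG''\simeq PG'$. Taking fibres over this space lifts $K(Q,n)\to G''$ to the first map in the fibre sequence of loop spaces
$$K(Q,n)\longrightarrow G''_{B\cap T}=G'_{B\cap T}\longrightarrow G'_T.$$
That map is $K(n)$-trivial by Lemma 3.3 applied to $G''$. Proposition 3.2(3) gives $T\subseteq B+N(G')$. Since $A=B+T$, condition (c) follows.

**Step 5. Condition (c) is necessary for all maps.**

The functor $L=L_n^f$ preserves finite products. So $LG$ is a connected $p$-local H-space, and $\lambda_G:G\to LG$ is a loop map whenever $G$ is a loop space.

By Steps 2 and 4, $\bar\pi\lambda_{\Omega\Sigma G}$ is an isomorphism. So is its retract $\bar\pi\lambda_G$, and likewise $\bar\pi\lambda_{G'}$. If $f$ is an $L_n^f$-equivalence, then $Lf$ is an equivalence. Hence $\bar\pi f$ is an isomorphism, which gives (c).

**Step 6. The single-height statement.**

Suppose $f$ is both a $v_{\le n-1}$-equivalence and a $T(n)$-equivalence. Step 1 gives (b). By (F1) at height $n-1$, the map $f$ is an $L_{n-1}^f$-equivalence, hence an $L_n^f$-equivalence. ∎

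*Proof of Corollary A′.* By [BHS, Lemmas 2.3 and 2.4], $f$ is a parametric $T(i)$-equivalence exactly when $\tau_{\le1}f$ is an equivalence and, at every basepoint, $\Omega f$ is a $T(i)$-equivalence on base components. Apply Theorem A to these components. ∎

## 5. Units of Lubin–Tate spectra

**Lemma 5.1.** *The fibre $F$ of a $v_{\le n}$-equivalence between $L_n^f$-local pointed spaces has $\pi_jF=0$ for $j>n$.*

*Proof.* The space $F$ is local, and $\tau_{>n}F$ is acyclic by (F1). So $\tau_{>n}F\to F$ is null. ∎

For $R=R_\kappa$, put $\mathfrak s=\tau_{\ge1}gl_1R$, and form the cofibre sequence
$$d\to\mathfrak s\to L_n^f\mathfrak s\xrightarrow{\ \partial\ }\Sigma d.$$
The space $\Omega^\infty\mathfrak s\simeq\Omega_0^\infty R$ is $L_n^f$-local. So $\pi_jd=0$ for $j>n$ by Lemma 5.1. This property of the "discrepancy spectrum" is due to Ando–Hopkins–Rezk [AHR].

**Proposition 5.2.** *Let $E$ have torsion homotopy groups and let $x\in\pi_{n+1}E$. Then $x\in N(E)$ if and only if $\partial u(x)=0$ for every $\kappa$ and every map of spectra $u:E\to L_n^f\mathfrak s$.*

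*Proof.* Let $C=\langle x\rangle$, and consider the cofibre sequence
$$\Sigma^nHC\xrightarrow{\ \delta\ }E_0\to E_C.$$
Bounded-above torsion spectra are $L_n^f$-acyclic, so $E_0\to E_C\to E$ are $L_n^f$-equivalences. Each $u_0:E_0\to\mathfrak s$ therefore determines a map $u:E\to L_n^f\mathfrak s$. Every $u$ arises in this way, because $[E_0,\Sigma d]=0$.

Since $HC$ is $L_n^f$-acyclic and $d$ is $n$-truncated,
$$[\Sigma^nHC,\mathfrak s]\cong[\Sigma^nHC,d]\cong\operatorname{Hom}(C,\pi_nd).$$
Comparing the two cofibre sequences shows that $u_0\delta$ corresponds to $x\mapsto\pm\partial u(x)$.

By adjunction, the maps $u_0$ correspond to $\mathbb E_\infty$-maps $\mathbb 1[\Omega^\infty E_0]\to R$. The map $u_0\delta$ is null exactly when the restriction to $\mathbb 1[K(C,n)]$ factors through the augmentation. By (F4), this means that it kills $\epsilon_C$.

By (F8), applied to $\mathbb 1[\Omega^\infty E_0][\epsilon_C^{-1}]$, this happens for all $\kappa$ and $u_0$ exactly when $\epsilon_C$ vanishes in $\pi_0\mathbb 1[\Omega^\infty E_0]$. By Lemma 3.1, that is equivalent to $x\in N(E)$. ∎

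We next identify the layers of $L_n^f\mathfrak s$. For $i\ge1$, the Bousfield–Kuhn functor and the equivalence $\Omega^\infty\mathfrak s\simeq\Omega_0^\infty R$ give $L_{T(i)}\mathfrak s\simeq L_{T(i)}R$. The fibre of $L_i^f\to L_{i-1}^f$ depends only on the $T(i)$-localization. Hence, for $1\le i\le n$,
$$\operatorname{fib}(L_i^f\mathfrak s\to L_{i-1}^f\mathfrak s)\simeq M_iR,\qquad \pi_*M_iR=\Sigma^{-i}v_i^{-1}R_*/(p^\infty,\dots,v_{i-1}^\infty).$$
It follows that $L_i^f\mathfrak s$ is $E(i)$-local for $0\le i\le n$. Since $R_*$ is even, we also get
$$\pi_{n+1}M_nR=0.\tag{5.1}$$

*Proof of the first inclusion in Theorem B(1).* An element of the kernel lifts to the fibre of $E\to L_{n-1}E$. By naturality we may therefore assume that $L_{n-1}E=0$. Then $E$ is torsion, and every $u:E\to L_n^f\mathfrak s$ lifts to $M_nR$. By (5.1), $u$ vanishes on $\pi_{n+1}$. Proposition 5.2 gives $N(E)=\pi_{n+1}E$. ∎

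*Proof of Theorem B(2).* The image of $N(tE)$ lies in $N(E)$ by naturality. Conversely, let $x\in N(E)$ and $C=\langle x\rangle$. Let $D\subseteq\widetilde C\subseteq\pi_{n+1}tE$ be the preimages of $0$ and $C$. Then $\widetilde C\to C$ is surjective, and
$$t(E_0)=(tE)_D,\qquad t(E_C)=(tE)_{\widetilde C}.$$
The maps from these spectra to $E_0$ and $E_C$ have connected rational fibres, so they induce $K(n)$-equivalences on $\Omega^\infty$. By Lemma 3.1, $\Omega^\infty E_0\to\Omega^\infty E_C$ is a $K(n)$-equivalence. Hence so is $\Omega^\infty(tE)_D\to\Omega^\infty(tE)_{\widetilde C}$. Lemma 3.1 and Proposition 3.2(3) give $\widetilde C\subseteq D+N(tE)$. ∎

*Proof of Theorem B(3).* The second inclusion of B(1), proved independently in §6, shows that $N(E)$ lies in the stated kernel.

Conversely, let $x\notin N(E)$. By Proposition 5.2 there is a map $u:E\to L_n^f\mathfrak s$ with $u(x)\ne0$. Since $L_{n-2}E=0$, it lifts to $W=\operatorname{fib}(L_n^f\mathfrak s\to L_{n-2}^f\mathfrak s)$. There is a fibre sequence $M_nR\to W\to M_{n-1}R$. By (5.1), $x$ has nonzero image in the homotopy of $M=M_{n-1}R$.

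It remains to show that $M_*\to E(n-1)_*M$ is injective. By Landweber exactness, $E(n-1)_*R$ is flat over $R_*$, so
$$E(n-1)_*M=E(n-1)_*R\otimes_{R_*}M_*.$$
Every nonzero homogeneous $m\in M_*$ has a nonzero multiple $m'$ killed by $(p,\dots,v_{n-2})$. Over $v_{n-1}^{-1}R_*$, this multiple generates a copy of the graded field $v_{n-1}^{-1}R_*/(p,\dots,v_{n-2})$. The formal group over this field has height $n-1$, so the tensor product of the field with $E(n-1)_*R$ is nonzero. Flatness gives $1\otimes m'\ne0$, and hence $1\otimes m\ne0$. ∎

## 6. The upper bound in Theorem B(1)

Put $U=MU_{(p)}$, $\mathsf B=BP\langle n-1\rangle$, $v_0=p$, and $g=2(1+p+\dots+p^{n-1})$. Write
$$U_*=\mathsf B_*[y_1,y_2,\dots],\qquad \mathsf B=U/(y_1,y_2,\dots).$$
The degrees $|y_j|$ are positive and even, and tend to infinity. Let $I$ denote Brown–Comenetz duality with coefficients in $\mathbb Q/\mathbb Z_{(p)}$. For a $U$-module $M$, define
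$$\Gamma=\bigotimes_{i=0}^{n-1}\operatorname{fib}(U\to U[v_i^{-1}]),\qquad \mathbb DM=\Sigma^nI(\Gamma\otimes_UM),$$
with the tensor product taken over $U$.

There is a natural map $\Sigma^nIM\to\mathbb DM$, which is an equivalence for $M=H\mathbb F_p$. The maps $U\to\mathsf B\to H\mathbb F_p$ therefore induce
$$\omega:\ \Sigma^nH\mathbb F_p\longrightarrow\mathbb D\mathsf B\longrightarrow\mathbb DU.$$

**Proposition 6.1.** *The map $\Omega^\infty\omega$ is not $K(n)$-trivial.*

We use two classical facts.

* For even $j\le g$, the mod $p$ homology of $\Omega_0^\infty\Sigma^j\mathsf B$ is concentrated in even degrees. This follows from Wilson's splitting theorem [Wi]. It remains true for the $p$-completion $\widehat{\mathsf B}$, since the comparison map has connected rational fibre.
* The iterated Bockstein $H\mathbb F_p\to\Sigma BP\langle0\rangle\to\dots\to\Sigma^{g-n}\mathsf B$, followed by reduction to $\Sigma^{g-n}H\mathbb F_p$, is a unit multiple of $Q_0\cdots Q_{n-1}$ [Wi, Ta].

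The first step of the proof is essentially known from [Ta, RWY]. We include a direct argument.

*Proof.* **Step 1: the map to $\mathbb D\mathsf B$.** We have
$$\pi_*(\Gamma\otimes_U\mathsf B)=\Sigma^{-n}\mathsf B_*/(v_0^\infty,\dots,v_{n-1}^\infty).$$
So the $\mathsf B$-module $\mathbb D\mathsf B$ has homotopy $\Sigma^g\widehat{\mathsf B}_*$, and a generator identifies it with $\Sigma^g\widehat{\mathsf B}$.

The $U$-linear dual of $U\to U/v_i$ is, up to sign, the connecting map $\Sigma^{-|v_i|-1}U/v_i\to U$. Since $H\mathbb F_p=\mathsf B/(v_0,\dots,v_{n-1})$, the map $\Sigma^nH\mathbb F_p\to\mathbb D\mathsf B$ is the iterated Bockstein, up to a unit.

By evenness, the mod $p$ fundamental class of $\Omega^\infty\mathbb D\mathsf B$ lifts to a class $z$ of degree $g$ in connective Morava K-theory $k(n)$. Let $\Lambda$ be the $(2p^n-1)$-skeleton of $B\mathbb Z/p$. Pull $z$ back along
$$\Lambda^n\xrightarrow{\ e_1\cdots e_n\ }K(\mathbb Z/p,n)\to\Omega^\infty\mathbb D\mathsf B,$$
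where the $e_a$ are the one-dimensional generators. Put $x_a=\beta e_a$. Up to a unit, the mod $p$ reduction of the pullback is
$$Q_0\cdots Q_{n-1}(e_1\cdots e_n)=\pm\det\big(x_a^{p^b}\big)_{1\le a\le n,\ 0\le b<n}\ne0.$$
The Atiyah–Hirzebruch spectral sequence for $k(n)^*\Lambda$ collapses for dimension reasons, so $k(n)^*(\Lambda^n)$ is free. The pullback of $z$ therefore remains nonzero in reduced $K(n)$-cohomology. Thus $K(\mathbb Z/p,n)\to\Omega^\infty\mathbb D\mathsf B$ is not $K(n)$-trivial.

It now suffices to show that $\Omega^\infty\mathbb D\mathsf B\to\Omega^\infty\mathbb DU$ is injective on $K(n)$-homology.

**Step 2: finite approximations.** The modules
$$U_r=U/(y_1^r,\dots,y_r^r,y_{r+1},y_{r+2},\dots)$$
form a tower under $U$, with $U_1=\mathsf B$. The fibre of $U_r\to\mathsf B$ is a finite extension of positive even suspensions of $\mathsf B$. So the cofibre $Z_r$ of $\mathbb D\mathsf B\to\mathbb DU_r$ is a finite extension of spectra $\Sigma^j\widehat{\mathsf B}$ with $j<g$ even.

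All these spectra have even homotopy, so the extensions give fibre sequences of base components. By the Serre spectral sequence, $\Omega_0^\infty Z_r$ has even mod $p$ homology. Hence it has no odd cohomology with $\mathbb Z_p$ coefficients.

The homotopy groups of $\Omega^\infty\Sigma\mathbb D\mathsf B$ are finite free $\mathbb Z_p$-modules in odd degrees. By obstruction theory, the classifying map $\Omega_0^\infty Z_r\to\Omega^\infty\Sigma\mathbb D\mathsf B$ is null. Therefore $\Omega^\infty\mathbb D\mathsf B\to\Omega_0^\infty\mathbb DU_r$ has a retraction.

Put $Y=\operatorname{colim}_r\mathbb DU_r$. It follows that $\Omega^\infty\mathbb D\mathsf B\to\Omega^\infty Y$ is injective on $K(n)$-homology.

**Step 3: passage to $\mathbb DU$.** On homotopy groups, $Y\to\mathbb DU$ is the inclusion of graded $\mathsf B_*$-modules
$$\bigoplus_m\Sigma^{g-|m|}\widehat{\mathsf B}_*\ \subseteq\ \prod_m\Sigma^{g-|m|}\widehat{\mathsf B}_*,$$
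where $m$ runs over the monomials in the $y_j$. Let $Z$ be its cofibre in $U$-modules.

The functor $\prod/\bigoplus$ is exact, so $v_i$ acts injectively on $Z_*/(v_0,\dots,v_{i-1})$ for $i<n$. Also $Z_*/(v_0,\dots,v_{n-1})=0$, because there are only finitely many monomials of each degree. Thus $Z_*$ is Landweber exact, and $Z_*(-)=Z_*\otimes_{U_*}U_*(-)$.

Since $\pi_*\mathbb DU\to Z_*$ is surjective, the map $(\mathbb DU)_*V\to Z_*V$ is surjective for every spectrum $V$. By Spanier–Whitehead duality, every map from a finite spectrum to $Z$ lifts to $\mathbb DU$.

Write $Z$ as a filtered colimit of finite spectra $Z_\alpha$. Then $Y\to\mathbb DU$ is the filtered colimit of the split monomorphisms $Y\to\mathbb DU\times_ZZ_\alpha$. It is therefore injective on $K(n)_*\Omega^\infty(-)$. ∎

*Completion of the proof of Theorem B(1).* By naturality along $E\to U\otimes L_{n-1}E$, it suffices to show that $N(E)=0$ when $E$ is an $E(n-1)$-local $U$-module. For such a module, $\Gamma\otimes_UE=0$.

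Suppose that $x\in N(E)$ has order $p$, and put $C=\langle x\rangle$. Choose a character of $\pi_{n+1}E$ that is nonzero on $x$. It defines a $U$-linear map $E\to\Sigma^{n+1}IU$. The composite to $\Sigma\mathbb DU$ is classified by a character of $\pi_{n+1}(\Gamma\otimes_UE)=0$, so it is null.

Since $\Sigma^{n+1}IU$ is $(n+1)$-truncated, the restriction of this composite to $E_C$ factors as
$$E_C\to\Sigma^{n+1}HC\to\Sigma^{n+1}IU\to\Sigma\mathbb DU.$$
The middle map is injective on $\pi_{n+1}$. So, for a suitable identification $C\cong\mathbb F_p$, the last two maps compose to $\Sigma\omega$. Hence $\omega$ factors through $\delta:\Sigma^nHC\to E_0$. But $\Omega^\infty\delta$ is $K(n)$-trivial, contradicting Proposition 6.1. This proves the second inclusion.

If $n=1$ or $E$ is an $MU$-module, then $\pi_*L_{n-1}E\to MU_*L_{n-1}E$ is injective. The two bounds then coincide. ∎

**Examples at height $n=2$.** For $E=\Sigma^3\mathbb S/p$, Theorem B(3) gives $N(E)=0$. This recovers Bousfield's example [B01, Lemma 8.8].

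For $p=2$ and $E=tKO_{(2)}$, it gives $N(E)=\mathbb Z/2\subset\mathbb Q/\mathbb Z_{(2)}$. Indeed, complexification is multiplication by $2$ on $\pi_4$ and is split injective on $E(1)$-homology. So the first inclusion in B(1) can be strict. This agrees with the failure of injectivity of $K(2)_*K(\mathbb Z,3)\to K(2)_*BO\langle8\rangle$ found in [KLW].

## 7. Proofs of Corollary B′ and Theorems C and D

*Proof of Corollary B′.* In (1), Theorem B(1) gives $N(E')=\pi_{n+1}E'$. So condition (c) of Theorem A is automatic.

For (2), Theorem B(1) identifies the stated condition on $\pi_{n+1}$ with (c). It remains to show that a $T(n)$-equivalence $f$ is a $v_i$-periodic equivalence for $0<i<n$. A $K(n)$-equivalence of spaces is a $K(i)$-equivalence for these $i$ [B99, Theorem 1.1]. It therefore suffices to show that
$$\Omega_0^\infty E\to L_{K(i)}\Omega_0^\infty E$$
is a $v_i$-periodic equivalence for every $MU$-module $E$.

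Localization preserves finite products, so this map is $\Omega^\infty$ of a map $\tau_{>0}E\to F$ of connected spectra. The latter is a $K(i)$-equivalence, as one sees by iterating the bar construction. Put
$$A=\operatorname{fib}(F\to L_{K(i)}F),\qquad A'=\operatorname{fib}(A\to L_{i-1}^fA).$$
The space $\Omega^\infty A$ is $K(i)$-local. The spectrum $A'$ is $K(i)$-acyclic and $L_{i-1}^f$-acyclic. For such a spectrum, Kuhn [Ku, §2.6] shows that $\tau_{>m}\Omega^\infty A'$ is $K(i)$-acyclic for large $m$.

Thus the $v_i$-periodic equivalence $\tau_{>m}\Omega^\infty A'\to\Omega^\infty A$ is null, and $L_{T(i)}A=0$. Consequently the natural maps give
$$L_{T(i)}E\simeq L_{K(i)}E\simeq L_{K(i)}F\simeq L_{T(i)}F,$$
as required. ∎

*Proof of Theorem C.* Put $G=\Omega_0^\infty E$, $G'=\Omega_0^\infty L_n^fE$ and $L=L_n^f$. Since $G'$ is local, we obtain maps
$$G\to LG\xrightarrow{\ \mu\ }G'.$$
Theorem A, applied to the first map, gives the assertion for $j\le n$. It also shows that $\mu$ is a $v_{\le n}$-equivalence. By Lemma 5.1, $\mu$ is an isomorphism on $\pi_j$ for $j\ge n+2$ and is injective on $\pi_{n+1}$.

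By (c) and the naturality of $N$, the image of $\pi_{n+1}\mu$ lies in $\operatorname{im}(\pi_{n+1}E)+N(G')$. It clearly contains $\operatorname{im}(\pi_{n+1}E)$.

By Theorem A, $G'_0\to G'_{N(G')}$ is an $L_n^f$-equivalence. So the map $G'_0\simeq(LG)_0\to LG$ extends over $G'_{N(G')}$. Since $G'$ is local, composing this extension with $\mu$ gives the canonical map $G'_{N(G')}\to G'$. Hence the image of $\pi_{n+1}\mu$ also contains $N(G')$. ∎

*Proof of Theorem D.* Let $R=R_{\overline{\mathbb F}_p}$. In (F6), evaluation at a nontrivial character of $\mathbb Z/p$ gives an $\mathbb E_\infty$-map $\mathbb 1[K(\mathbb Z/p,n)]\to R$ that sends $\epsilon_{\mathbb Z/p}$ to $1$. Its adjoint is an infinite loop map $K(\mathbb Z/p,n)\to SL_1R$, where $SL_1$ denotes the identity component of the space of units. This map is zero on $\pi_n$, because $\pi_nR$ is torsion-free.

By Burklund [Bu, Theorem 1.3], there is a generalized Moore spectrum $M$ of type $n$ with an $\mathbb E_{k+2}$-ring structure. Put $A=R\otimes M$. This is a nonzero $T(n)$-local $\mathbb E_{k+2}$-ring, and it is $T(i)$-acyclic for $i<n$. We obtain a $(k+2)$-fold loop map
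$$\alpha:K(\mathbb Z/p,n)\to SL_1R\to SL_1A.$$
Set $X=BSL_1A$ and $Y=\operatorname{fib}(B^2\alpha)$. There is a fibre sequence of $k$-fold loop spaces
$$K(\mathbb Z/p,n+1)\xrightarrow{\ B\alpha\ }X\xrightarrow{\ f\ }Y.$$

Both $X$ and $Y$ are simply connected with torsion homotopy groups, and $f$ is a $v_i$-periodic equivalence for all $i$. Since $\Omega X\simeq\Omega_0^\infty A$, the $v_i$-periodic homotopy groups of both spaces vanish for $i<n$. Since $\pi_n\alpha=0$, the map $\tau_{\le n+1}f$ is an equivalence.

However, the canonical ring map $\mathbb 1[SL_1A]\to A$ sends $\alpha_*\epsilon_{\mathbb Z/p}$ to $1\ne0$. By Lemma 3.1, $\Omega f$ is not a $K(n)$-equivalence. ∎

## References

* [AHR] M. Ando, M. J. Hopkins, C. Rezk, *Multiplicative orientations of KO-theory and of the spectrum of topological modular forms*, preprint, 2010.
* [BCSY] T. Barthel, S. Carmeli, T. M. Schlank, L. Yanovski, *The chromatic Fourier transform*, arXiv:2210.12822.
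* [BHS] S. Barkan, G. Heuts, Y. Shi, *On periodic homotopy and homology equivalences of spaces*, arXiv:2604.10867.
* [B97] A. K. Bousfield, *Homotopical localizations of spaces*, Amer. J. Math. 119 (1997).
* [B99] A. K. Bousfield, *On K(n)-equivalences of spaces*, Contemp. Math. 239 (1999).
* [B01] A. K. Bousfield, *On the telescopic homotopy theory of spaces*, Trans. Amer. Math. Soc. 353 (2001).
* [BSY] R. Burklund, T. M. Schlank, A. Yuan, *The chromatic Nullstellensatz*, arXiv:2207.09929.
* [Bu] R. Burklund, *Multiplicative structures on Moore spectra*, arXiv:2203.14787.
* [CSY] S. Carmeli, T. M. Schlank, L. Yanovski, *Ambidexterity in chromatic homotopy theory*, Invent. Math. 228 (2022).
* [HL] M. J. Hopkins, J. Lurie, *Ambidexterity in K(n)-local stable homotopy theory*, preprint, 2013.
* [KLW] N. Kitchloo, G. Laures, W. S. Wilson, *The Morava K-theory of spaces related to BO*, Adv. Math. 189 (2004).
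* [Ku] N. J. Kuhn, *Localization of André–Quillen–Goodwillie towers, and the periodic homology of infinite loopspaces*, Adv. Math. 201 (2006); arXiv:math/0306098.
* [LMMT] M. Land, A. Mathew, L. Meier, G. Tamme, *Purity in chromatically localized algebraic K-theory*, J. Amer. Math. Soc. 37 (2024).
* [RWY] D. C. Ravenel, W. S. Wilson, N. Yagita, *Brown–Peterson cohomology from Morava K-theory*, K-Theory 15 (1998).
* [Ta] H. Tamanoi, *The image of the BP Thom map for Eilenberg–MacLane spaces*, Trans. Amer. Math. Soc. 349 (1997).
* [Wi] W. S. Wilson, *The Ω-spectrum for Brown–Peterson cohomology*, I, Comment. Math. Helv. 48 (1973); II, Amer. J. Math. 97 (1975).
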